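\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\uT}{\underline T}
\newcommand{\df}{d_{\mathrm{fpp}}}
\newcommand{\cd}{\xrightarrow{\,d\,}}

\title[The maximal deviation of first-passage percolation]{The maximal deviation of first-passage percolation on random simple triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the order and the limit law of the largest difference between the first-passage percolation distance and a constant multiple of the graph distance on a uniform simple triangulation. For link-weights with tail $o(t^{-8/3})$ the order is $n^{1/8}$, and the limit is the supremum of a Gaussian field on the geodesics of the Brownian map. For heavier regularly varying tails the limit is Poissonian, and at the exponent $8/3$ both contributions appear. Once $o_p(n)$ vertices are discarded, the Gaussian limit holds for every positive weight law.
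\end{abstract}

\maketitle

\section{Introduction}

Attach to the edges of a connected graph independent lengths distributed like a random variable $\iota>0$. The least total length of a path between two vertices is their first-passage percolation distance $\df$. We compare $\df$ with the graph distance $d$ on the uniform simple triangulation $\cT_n$ with $n+1$ vertices. Stufler~\cite{S} proved that if $\iota$ is bounded away from zero and has exponential moments, then for some $c>0$ the maximal deviation
\[
\Delta_n=\max_{x,y\in \mathrm V(\cT_n)}|\df(x,y)-c\,d(x,y)|
\]
is $o_p(n^{1/4})$. Our main result drops both assumptions and gives the order and the limit law of $\Delta_n$.

Let $(\mathbf M,d,\mu)$ be the Brownian map, normalised as the limit of $(\cT_n,n^{-1/4}d)$. Let $u_1,u_2,\dots$ be independent $\mu$-samples, and write $[u_i,u_j]$ for the geodesic between $u_i$ and $u_j$. Given these, let $(W_{ij})_{i\ne j}$ be centred Gaussian with
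\[
\operatorname{Cov}(W_{ij},W_{kl})=\text{length of }[u_i,u_j]\cap[u_k,u_l].
\]
Let $\Gamma_1<\Gamma_2<\cdots$ be an independent Poisson process on $(0,\infty)$ with rate $27/128$.

\begin{theorem}\label{main}
Let $\iota$ be any random variable with values in $(0,\infty)$. There are constants $c>0$ and $\sigma\ge0$, with $\sigma>0$ unless $\iota$ is constant, such that the following hold.
\begin{enumerate}[\rm(a)]
\item The sequence $n^{-1/8}\Delta_n$ is tight if and only if $\P(\iota>t)=O(t^{-8/3})$.
\item If $t^{8/3}\P(\iota>t)\to\kappa\in[0,\infty)$, then
\[
n^{-1/8}\Delta_n\cd\sup_{i\ne j}\Big|\sigma W_{ij}+\kappa^{3/8}\big(\Gamma_i^{-1/8}+\Gamma_j^{-1/8}\big)\Big|<\infty .
\]
\item If $t^{8/3}\P(\iota>t)\to\infty$ and $\P(\iota>t)$ varies regularly with index $-\nu<0$, choose $b_n$ with $n\P(\iota>b_n)^3\to1$. Then
\[
b_n^{-1}\Delta_n\cd\Gamma_1^{-1/(3\nu)}+\Gamma_2^{-1/(3\nu)}.
\]
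\end{enumerate}
\end{theorem}

The weights of~\cite{S} fall under (b) with $\kappa=0$. The Poisson points come from vertices of degree three whose edges are all long. Our second result shows that the tail of $\iota$ only matters for a vanishing proportion of the vertices.

\begin{theorem}\label{main2}
Let $\iota$ be any random variable with values in $(0,\infty)$. The largest component $\mathcal K_n$ formed by the edges of weight at most $\sqrt{\log n}$ has $n-o_p(n)$ vertices, and
\[
n^{-1/8}\max_{x,y\in\mathcal K_n}|\df(x,y)-c\,d(x,y)|\cd\sigma\sup_{i\ne j}|W_{ij}|.
\]
\end{theorem}

We do not treat weights with an atom at zero. For tails outside (b) and (c) we give no limit law for $\Delta_n$ itself.

The proportionality of $\df$ and $d$ was first proved by Curien and Le Gall~\cite{CLG}, for unrestricted triangulations and weights in a compact subset of $(0,\infty)$. Leh\'ericy~\cite{Le} treated quadrangulations and general maps. The duals of simple triangulations were treated in~\cite{S} and by Albenque, Fusy and Leh\'ericy~\cite{AFL}. All these results have an error term $o_p(n^{1/4})$.

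Like these works, we use Krikun's skeleton decomposition~\cite{K} and the half-plane models of~\cite{CLG}. We avoid long edges by detours in the spirit of Cox and Durrett~\cite{CD}. The variance is bounded below following Newman and Piza~\cite{NP}, and almost additivity gives a central limit theorem much as for thin cylinders~\cite{ChD}. To pass from typical to arbitrary geodesics in the limit we use a theorem of Miller and Qian~\cite{MQ}.

The main work is to control all geodesics at once. Section~\ref{s:steady} shows that paths which descend through the half-plane at a steady pace can cross a given line in only a few places. Section~\ref{s:half} deduces that optimal paths follow left-most graph geodesics, and an induction on scales then gives Gaussian fluctuations. Section~\ref{s:finite} proves a modulus of continuity for truncated weights on $\cT_n$, and identifies the limit by exchanging thin pieces of the map. Section~\ref{s:end} removes the truncation.

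\subsection*{Notation}
Constants $C<\infty$ and $a>0$ may change from line to line. They depend on the law of $\iota$ and on parameters declared fixed. A number is \emph{dyadic} if it is an integer power of $2$. Scales are tacitly larger than a constant, and we omit integer parts. A statement holds \emph{up to probability $\epsilon$} if it fails with probability at most $\epsilon$. We write $I_w=[-w^2,w^2]$.

Until Section~\ref{s:end} weights are truncated at a level $R$, on which constants never depend. The \emph{time} $\tau(\pi)$ of a path is the sum of $\iota_e\wedge R$ over its edges. We call $R$ \emph{admissible at scale $s$} if $\log^2s\le R\le s^{1/4}$. Paths named $\pi$ are self-avoiding.

\section{Preliminaries}

\subsection{Triangulations of polygons}
Let $\mathbb T_{j,q}$ be the set of rooted simple triangulations of the $q$-gon with $j$ inner vertices. Put $\rho=256/27$, $\alpha=64/9$, $Z(q)=\sum_j\rho^{-j}\#\mathbb T_{j,q}$ and $Z(2)=1$. By \cite[Sec.~4.1]{S}, for $j\ge1$,
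\begin{equation}\label{enum}
\#\mathbb T_{j,q}\le C\sqrt q\,\alpha^qj^{-5/2}\rho^j,\qquad \#\mathbb T_{j,3}\sim Cj^{-5/2}\rho^j,\qquad Z(q)\asymp q^{-5/2}\alpha^q .
\end{equation}
The Boltzmann law gives mass $\rho^{-j}/Z(q)$ to each element of $\mathbb T_{j,q}$. By \eqref{enum} its mean size is at most $Cq^2$. It converges after rescaling to the Brownian disk \cite[Thm.~1.1]{AHS}. Hence with probability at least $1/2$ it has at least $aq^2$ vertices and diameter at most $C\sqrt q$.

\subsection{The Brownian map}
We use three facts. The last two hold almost surely.
\begin{enumerate}[(M1)]
\item With its uniform measure, $(\cT_n,n^{-1/4}d)$ converges in the Gromov--Hausdorff--Prokhorov sense to $\mathbf M$, and $\mu$ has full support~\cite{ABA}.
\item The geodesics $[u_i,u_j]$ are unique. A proper initial segment of any geodesic from $u_i$ is the only geodesic between its ends~\cite{LG}.
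\item For every geodesic $\eta:[0,T]\to\mathbf M$, all $0<s<t<T$ and $\epsilon>0$, each geodesic with ends close enough to $\eta(s)$ and $\eta(t)$ contains $\eta[s+\epsilon,t-\epsilon]$ \cite[Thm.~1.7]{MQ}.
\end{enumerate}

\subsection{Detours}
Let $G$ be a simply connected union of faces of a simple triangulation, and let $H\ge1$. An edge is \emph{heavy} if its weight exceeds $H$, and \emph{light} otherwise. A \emph{cluster} is a maximal set $Q$ of triangles connected across heavy edges. It \emph{separates} two vertices if deleting its heavy edges disconnects them. It is \emph{$R$-small} if $3H|Q|+1<R$.

\begin{lemma}\label{detour}
Let $Q$ be a finite cluster that does not separate $x$ from $y$. On any path from $x$ to $y$, the part between the first and last visits to $Q$ can be replaced by at most $3|Q|$ light edges of $Q$. Hence if $Q$ is $R$-small and its weights are truncated at $R$, no path from $x$ to $y$ with time within $1$ of the minimum uses a truncated edge of $Q$.
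\end{lemma}

\begin{proof}
Let $u,v$ be the first and last visits, so that $Q$ does not separate $u$ from $v$. Let $U$ be the set of vertices joined to $u$ by light edges of $Q$. The edges of $Q$ with exactly one end in $U$ are heavy, and every triangle of $G$ contains an even number of them. As $G$ is simply connected, they form a cut. If $v\notin U$, this cut would separate $u$ from $v$.
\end{proof}

Unless stated otherwise, $H$ is fixed with $\P(\iota>H)\le1/10$. Comparison with a subcritical branching process shows that, given $G$,
\begin{equation}\label{cluster}
\P(\text{the clusters of $j$ given triangles have total size}>Cj+s)\le e^{-as}.
\end{equation}

\section{The skeleton decomposition}

\subsection{The lower half-plane triangulation}
Let $\theta(j)=\rho^{-1}\alpha^{1-j}Z(j+2)$. Under $\P_q$, let $(Y_t)$ be the branching process with offspring law $\theta$ and $q$ ancestors, and let $\zeta$ be its extinction time. It is critical, with $\E_1s^{Y_t}=1-(t+(1-s)^{-1/2})^{-2}$, see~\cite{CLG,S}. Therefore, for $t\ge1$ and $y\ge t^2$,
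\begin{gather}
\P_1(Y_t>0)=(t+1)^{-2},\qquad \P_q(\zeta=t)\le Ct^{-1}e^{-q/(5t^2)},\label{ext}\\
\E_1(Y_t-y)^+\asymp t/\sqrt y,\qquad \E_q|Y_t-q|^{4/3}\le Cqt^{2/3}.\label{gw}
\end{gather}
For \eqref{gw}, note that $\E_1(Y_t-y)^+$ is the tail of the law with generating function $(1+t\sqrt{1-s})^{-2}$, and use the von Bahr--Esseen inequality.

A \emph{cell} with top edge $uv$ consists of a triangle $uvb_j$ and a \emph{slot}, which is a Boltzmann triangulation of the polygon $ub_0\cdots b_j$. Here $j$ has law $\theta$, and the slot is a single edge if $j=0$. The sides of the cell are $ub_0$ and $vb_j$, and the edges $b_{i-1}b_i$ are the children of $uv$. A \emph{layer} consists of independent cells indexed by $\Z$ and glued along their sides. The lower half-plane triangulation $\cL$ is a stack of independent layers $0,1,\dots$, numbered downwards. The \emph{tree} of an edge consists of its cell and those of its descendants.

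The top of layer $t$ is \emph{line $t$}, with vertices $(x,t)$ for $x\in\Z$. Its edges are counted in layer $t$. Following left sides of cells from $(x,t)$ gives the \emph{left-most geodesic}, which meets line $t'$ at abscissa $S_{t,t'}(x)$. For $t=0$ we call it $\gamma_x$. Abscissas are measured from the \emph{axis} $\gamma_0$, and intervals lie on line $0$ unless stated otherwise. Let $\cF_t$ be generated by the first $t$ layers and their weights. If $x$ is $\cF_t$-measurable, then the part below line $t$, seen from $(x,t)$, is a copy of $\cL$ independent of $\cF_t$.

The type I half-plane of~\cite{CLG} has the same law $\theta$. Its slots may have loops and multiple edges, with weight $(12\sqrt3)^{-1}$ per inner vertex. Such a slot arises uniquely from a simple one by substituting triangulated $2$-gons for edges. The $2$-gon has partition function $3\sqrt3/4$, and $(12\sqrt3)^{-1}(3\sqrt3/4)^3=1/\rho$. So we may realise $\cL$ as an isometric subgraph of the type I half-plane, with the same lines.

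Gluing the two sides of a type I tree encodes it by a pointed triangulation of the $1$-gon. There are $O(N^{-3/2}(12\sqrt3)^N)$ of these with $N$ vertices, and each has probability $12(12\sqrt3)^{1-N}$. Thus
\begin{equation}\label{size}
\P(\text{a tree has more than $v$ vertices})\le Cv^{-1/2}.
\end{equation}

\subsection{Estimates for distances}

\begin{lemma}\label{wall}
Up to probability $Ce^{-ax/k^2}$, no path with at most $k$ edges joins $\gamma_0$ to $\gamma_x$ within the first $k$ layers.
\end{lemma}

\begin{proof}
Such a path forces $d((0,0),(x,0))\le3k$. By \cite[Prop.~15]{CLG}, this has probability at most $1/2$ if $x=Ck^2$ with $C$ large. By planarity the event depends only on the trees between $\gamma_0$ and $\gamma_x$. For larger $x$, split these into independent groups of $Ck^2$ trees, each of which must be crossed.
\end{proof}

\begin{lemma}\label{cheap}
After multiplying $\iota$ by a constant, the following hold for all $R\ge C$.
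\begin{enumerate}[\rm(i)]
\item With high probability, every self-avoiding path in $\cT_n$ with $j\ge\log^2n$ edges has time at least $j$.
\item Up to probability $Ce^{-a\sqrt L}$, the same holds in $\cL$ for paths with $j\ge\sqrt L$ edges that stay within distance $L^2$ of $I_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\iota>0$, Chernoff's bound gives $\kappa_0>0$ such that a sum of $j$ independent copies of $\iota\wedge1$ is below $2\kappa_0j$ with probability at most $10^{-4j}$. Divide $\iota$ by $\kappa_0$. It suffices to obtain time $2j$ for paths of the minimal length $j$.

Slitting $\cT_n$ along such a path gives an element of $\mathbb T_{n-j,2j}$. By \eqref{enum} the expected number of paths is at most $n^C\alpha^{2j}$, and (i) follows.

In (ii), Lemma~\ref{wall} confines the paths strictly between $\gamma_{-L^5}$ and $\gamma_{L^5}$. This forest is part of a single type I tree whose root is conditioned to have $2L^5$ children, an event of probability at least $L^{-C}$. By \eqref{size} we may assume that the tree has at most $e^j$ vertices. Glue its sides, slit the path, and fill the $1$-gon with a pendant edge. The result is a type I triangulation of the $2j$-gon with two marked vertices. The partition function of the $2j$-gon is at most $C\,144^j$~\cite{CLG}. So the expected number of paths is at most $L^C(144e^2)^j$, and $144e^2<10^4$.
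\end{proof}

We keep this normalisation of $\iota$, which only changes thresholds by constant factors. Define the following least times in $\cL$:
\begin{itemize}
\item $T_m$, from $(0,0)$ to $(0,m)$, staying above line $2m$;
\item $X_m$, from $(0,0)$ to line $m$, and $\uT_m$, from $I_m$ to line $m$;
\item $U_m$, the maximum over $x\in I_m$ of the least time from $(x,0)$ to $(0,0)$ above line $2m$.
\end{itemize}
Thus $\uT_m\le X_m\le T_m$. We write $T_m(x,t)$ for $T_m$ seen from $(x,t)$.

\begin{lemma}\label{mom}
Fix $p\ge1$ and let $R$ be admissible at scale $m$. Then $\|T_m\|_p+\|U_m\|_p\le Cm$. Replacing $R$ by $\log^2m$ changes $T_m$, $X_m$ and $\uT_m$ by at most $Cm^{1/3}$ in $L^p$.
\end{lemma}

\begin{proof}
All these times are at most $m^3$, so we may discard events whose probability decays faster than any power of $m$. Put $R_0=\log^2m$. By Lemma~\ref{wall}, \eqref{size} and \eqref{cluster}, we may assume that all clusters within distance $m^2$ of $I_m$ are $R_0$-small.

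Let $x,y$ be vertices on lines. If such a cluster separates them, then one of its heavy edges is among the first $R_0$ edges of the left-most geodesic from $x$ or from $y$. Otherwise both vertices would be connected to lines that avoid the cluster. So the separating clusters have at most $2R_0^2$ edges in total. By Lemma~\ref{cheap}, minimisers for the level $R_0$ have at most $R_0m$ edges. By Lemma~\ref{detour} they use at most $2R_0^2$ truncated edges. This gives the second claim.

Take an initial segment, of length at most $m$, of some $\gamma_x$ with $x\in I_m$. Apply Lemma~\ref{detour} in turn to each non-separating cluster that has a heavy edge on it. By \eqref{cluster} we may assume that all resulting paths have time at most $Cm+2R_0^2R\le Cm$. This bounds $T_m$. The number $N$ of edges of $I_m$ with descendants on line $m$ is binomial with mean at most $2$, and
\begin{equation}\label{zig}
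\begin{gathered}
\text{any two points of $I_m$ are joined by at most $N$ edges of line $0$}\\
\text{together with at most $2(N+1)$ such segments.}
\end{gathered}
\end{equation}
This bounds $U_m$.
\end{proof}

We fix an integer $B\ge203$ such that $3\E T_m\le(B-200)m$ whenever $R$ is admissible at scale $m$.

\subsection{Hulls in finite triangulations}\label{s:hull}
Let $o,o'$ be independent uniform vertices of $\cT_n$, and suppose that $d(o,o')>b\ge1$. The \emph{hull} of radius $b$ consists of the faces with a vertex at distance less than $b$ from $o$, together with the components of their complement that do not contain $o'$. The rest is the \emph{outer part}, a triangulation of a $q$-gon. We mark one of its boundary vertices closest to $o'$, chosen uniformly.

By the skeleton decomposition \cite{K,CLG,S}, the hull is the cyclic gluing of a unique sequence of $q$ trees with $\zeta=b$, starting at the marked vertex. Line $t$ is now a cycle of length $Y_t$ at distance $b-t$ from $o$. The axis starts at the marked vertex, so it is part of a geodesic from $o'$ to $o$. Conversely, any forest with $\zeta=b$ whose gluing is simple can be combined with any outer part, because the hull contains no chord of line $0$.

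Let $\P_q$ also denote the law of $q$ independent weighted trees glued cyclically. A forest whose gluing has $N$ vertices has probability $\alpha^q\rho^{1-N}$. Put $j=n+1-N$. By \eqref{enum}, the probability that this forest is that of the hull is at most
\[
\frac{6(n-1)\,j\,\#\mathbb T_{j,q}}{q(n+1)^2\,\#\mathbb T_{n-2,3}}\le C(n/j)^{3/2}q^{-1/2}\alpha^q\rho^{1-N}.
\]
Let $\cO_{b,\beta}$ be the event that $d(o,o')>b$ and $j\ge\beta n$. For every event $A$ of the weighted forest,
\begin{equation}\label{hull}
\P(\cO_{b,\beta}\cap A)\le C\beta^{-3/2}\sum_qq^{-1/2}\,\P_q(A,\zeta=b).
\end{equation}
If $A\in\cF_{b-s}$, $b\le r$ and $\Lambda\ge1$, we split the sum at $q=\Lambda r^2$ and use \eqref{ext} to get
\begin{equation}\label{transfer}
\P(\cO_{b,\beta}\cap A)\le C\beta^{-3/2}\frac rs\Big(\sqrt\Lambda\,\sup_q\P_q(A)+e^{-\Lambda/6}\Big).
\end{equation}

We compare $\P_q$ with $\cL$ as follows. Suppose that $Y_t\ge4\Lambda m^2$ and pick an $\cF_t$-measurable vertex of line $t$. Identify the $\Lambda m^2$ trees on each side of it with those of a copy of $\cL$. Up to probability $Ce^{-a\Lambda}+Ce^{-a\sqrt m}$, the $10Bm$-neighbourhood of $I_m$ lies strictly between $\gamma_{\pm\Lambda m^2}$ and Lemma~\ref{cheap}(ii) holds with $L=m$. Then the self-avoiding paths of time or length at most $5Bm$ that start within distance $5Bm$ of $I_m$ are the same in $\cL$ and below line $t$. We refer to this as \emph{locality}.

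\section{Steady paths in the half-plane}\label{s:steady}

Let $\pi$ be a path from line $0$ to line $L$. Write $\pi_0$ for the abscissa of its start, $\pi_t$ for that of its last visit to line $t>0$, and $\pi[s,t]$ for the part between two such visits. Note that $\pi[s,t]$ never goes above line $s$. We call $\pi$ \emph{$k$-steady} if $\pi[s,t]$ has at most $Bk$ edges whenever $t-s\le k$.

\begin{lemma}\label{conf}
Let $k\le\min(w,L)$. Up to probability $C(u/L)^2+C(k/w)^{1/4}$, every $k$-steady path from $I_u$ to line $L$ has $\pi_L\in I_w$.
\end{lemma}

\begin{proof}
We bound $\pi_L$ from above; the lower bound is similar. Put $t_j=(L-jk)^+$ for $0\le j\le J=\lceil L/k\rceil$, and let $\Lambda=(w/k)^{1/4}$ and $x_j=\Lambda k^2\sqrt j$. Define $y_J=u^2$ and $y_{j-1}=S_{t_j,t_{j-1}}(y_j+x_j)$. Apply Lemma~\ref{wall} from each $(y_j,t_j)$. Up to probability $C\sum_je^{-a\Lambda\sqrt j}$, every path in question has $\pi_{t_j}\le y_j$ for all $j$.

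Now $y_0$ counts the descendants of $u^2$ edges after $L$ generations and, for each $j\ge1$, those of $x_j$ edges after at least $jk/2$ generations. By criticality and \eqref{ext},
\[
\E\min(1,y_0/w^2)\le(u/L)^2+\sum_jx_j\min\big(4(jk)^{-2},w^{-2}\big)\le(u/L)^2+C\Lambda\sqrt{k/w}.\qedhere
\]
\end{proof}

To treat all starting points at once we use the size-biased model $\P^*$. Each line has a distinguished edge $[0,1]$. Its cell is biased by its number of children, and the next distinguished edge is a uniform child. The layers are still independent and identically distributed, and we may index them by $\Z$. The many-to-one formula says that the expected number of descendants of an edge on line $t$ with an $\cF_t$-measurable property is the $\P^*$-probability that the distinguished edge of line $t$ has it.

\begin{lemma}\label{hidden}
Let $y\ge(Bk+1)^2$, and let $A$ be the event that $[-y,y]\times\{0\}$ is at distance more than $Bk$ from line $-k$. With $\P^*$-probability at least $1/2$, the conditional probability of $A$ given the layers $0,1,\dots$ is at least $ak/\sqrt y$.
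\end{lemma}

\begin{proof}
For every $\epsilon>0$ there is $M$ such that for all $y$, up to probability $\epsilon$,
\begin{equation}\label{reach}
\text{no path of at most $\sqrt y$ edges joins $[-y,y]$ to line $0$ outside $[-My,My]$.}
\end{equation}
To see this, take two consecutive groups of $M'y$ edges on each side of the distinguished edge of line $-2\sqrt y$, with $M'$ large. With probability close to one, the inner groups have more than $y$ descendants on line $0$ by \eqref{gw}, and no such path crosses an outer group by Lemma~\ref{wall}. By \eqref{gw}, the groups and the distinguished edge have $O_p(y)$ descendants on line $0$.

Pass to the type I model. Its part $\mathcal U$ above line $0$ is the uniform half-planar triangulation \cite[Prop.~6]{CLG}. We use its peeling process \cite[Sec.~2.3]{AC}. At a stopping time, the unexplored part is an independent copy of $\mathcal U$. The change in boundary length is a centred random walk attracted to a $3/2$-stable law.

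Peel as long as some vertex on the current boundary is within distance $Bk$ of $I'=[-My,My]$ in the explored part. At the end, the explored part contains the $Bk$-neighbourhood of $I'$ in $\mathcal U$. Let $E$ be the event that
\begin{enumerate}[(1)]
\item no path of at most $Bk$ edges joins $[-y,y]$ to line $0$ outside $I'$;
\item all swallowed edges of line $0$ lie in $[-M^2y,M^2y]$;
\item the final boundary arc between $-M^2y$ and $M^2y$ has length at most $M''y$.
\end{enumerate}
This event is determined by the explored part and the lower layers. Conditions (1) and (2) are likely by \eqref{reach}. Under (2) the walk stays above $-2M^2y$. By the invariance principle it is unlikely to reach $M''y/2$ before falling below that level, if $M''$ is large. So we can arrange that $\P^*(E)\ge3/4$.

Root the unexplored part on the arc, and consider its own skeleton. With probability $\E_1(Y_{k/2}-2M''y)^+\ge ak/\sqrt y$, the ancestor of the root edge at height $k/2$ has $M''y$ descendants on each side of the root edge. On $E$, this ancestor and the two sides of its tree then form a path that encloses the explored part and stays within distance $k/2$ of line $0$. Line $-k$ is infinite and avoids this path, so it avoids the explored part. Together with (1) this implies $A$.
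\end{proof}

\begin{proposition}\label{sparse}
Let $k=\delta m$ and $m$ be dyadic, with $\delta$ small, and put $\Lambda=\log^2(1/\delta)$. There is an $\cF_m$-measurable set $\mathcal C\subset\Z$ with $\E|\mathcal C|\le C\Lambda^8$ such that, up to probability $C\delta$, every $k$-steady path from $I_m$ to line $m$ has $\pi_m\in\mathcal C+I_k$.
\end{proposition}

\begin{proof}
Put $x=\Lambda k^2$ and $y=\Lambda^3k^2$. In this proof $t$ runs over multiples of $k$. Lemma~\ref{wall} confines the paths between $\gamma_{\pm\Lambda m^2}$. Apply it also between consecutive multiples of $x$ on each line $t$, in and next to this window. The expected number of applications is $O(\delta^{-3})$. So, up to probability $C\delta$, all paths in question satisfy
\[
S_{t,t+k}(\pi_t-2x)\le\pi_{t+k}\le S_{t,t+k}(\pi_t+2x).
\]

The \emph{successor} of an interval on line $t$ is obtained by removing $2x$ edges at each end and taking the descendants of the rest on line $t+k$. If $\pi_t$ is not interior to an interval, then $\pi_{t+k}$ is not interior to its successor. An interval on line $t\ge k$ is \emph{hidden} if it is at distance more than $Bk$ from line $t-k$. This is $\cF_{t+Bk}$-measurable, and a hidden interval does not contain $\pi_t$.

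Call an edge of line $m$ \emph{covered} if it lies in an iterated successor of a hidden interval on a line $t\le m-Bk$, and is not among its first or last $2x$ edges. No covered edge is within $k^2$ of $\pi_m$. Let $\mathcal C$ consist of the multiples $v$ of $k^2$ such that $[v,v+k^2]$ meets the window on line $m$ and contains no covered edge. By the many-to-one formula, it suffices to show that the distinguished edge of line $m$ is uncovered with $\P^*$-probability at most $C\Lambda^7\delta^2$.

We make successive attempts, starting at line $0$. In an attempt from line $t$, choose uniformly an interval of $y$ edges that contains the distinguished edge of line $t+k$. If the interval is not hidden, the attempt ends at line $t+(B+1)k$. Otherwise it ends at line $t+(j+B+1)k$ if the distinguished edge is among those removed from the $j$th successor, where $j\ge0$. It lasts forever if there is no such $j$. The next attempt starts where this one ends, so the durations are independent and identically distributed.

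By the many-to-one formula and \eqref{ext}, removal at step $j$ has probability at most
\[
\frac{4x}y\min\Big(1,\frac y{(jk)^2}\Big).
\]
The sum over $j$ is $O(\Lambda^{-1/2})\le1/4$. Removal depends only on the position of the interval and the layers below it. By Lemma~\ref{hidden}, an attempt therefore lasts forever with probability at least $p_0=a\Lambda^{-3/2}$. It has duration $jk$ with probability at most $C\Lambda/j^2$.

If the $i$th attempt ends at line $jk$, one of the first $i$ has duration at least $jk/i$. Thus some attempt ends at line $jk$ with probability at most
\[
\sum_{i\ge1}i(1-p_0)^{i-1}\,C\Lambda(i/j)^2\le C\Lambda^7/j^2 .
\]
If the distinguished edge of line $m$ is uncovered, some attempt ends within $(B+1)k$ lines of line $m$. This gives the required bound.
\end{proof}

\section{First-passage percolation on the half-plane}\label{s:half}

\subsection{Optimal paths follow left-most geodesics}
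For $c'\le(B-200)/3$, the \emph{slack} of $\pi$ on $[s,t]$ is $\tau(\pi[s,t])-c'(t-s)$. It is additive over adjacent intervals.

\begin{lemma}\label{window}
Let $\sqrt L\le k\le L$ be dyadic and $\Lambda\ge2$. Up to probability
\[
Ce^{-a\Lambda}+Ce^{-a\sqrt L}+C\Lambda(L/k)^3\,\P(\uT_k<c'k),
\]
the following holds for every path $\pi$ from $I_L$ to line $L$ with time at most $BL$, and all multiples $s<t$ of $k$. The slack on $[s,t]$ is non-negative. If it is at most $200k'$, where $k'\ge k$, then $\pi[s,t]$ is $k'$-steady.
\end{lemma}

\begin{proof}
By Lemmas~\ref{cheap} and~\ref{wall} the paths stay between $\gamma_{\pm\Lambda L^2}$. On each line $jk$ this window is covered by translates of $I_k$, on average by $O(\Lambda L^2/k^2)$ of them. A union bound gives the first claim. A subinterval of $[s,t]$ of length $k'$ lies in one of length at most $3k'$ whose ends are multiples of $k$. The time on the latter is at most $Bk'$, and Lemma~\ref{cheap} bounds its number of edges.
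\end{proof}

Call $\pi$ \emph{taut above line $h$} if each $\tau(\pi[s,t])$ exceeds by at most $1$ the time of any path with the same ends that stays above line $h$. Let $\mathrm H(c,r_0,L)$ be the condition that $0\le c\le(B-200)/3$, that $R$ is admissible at all scales in $[r_0,L]$, and that
\[
\E|T_s-cs|+\E|\uT_s-cs|\le20\,r_0^{1/3}s^{2/3}\qquad\text{for dyadic }s\in[r_0,L].
\]

\begin{lemma}\label{attract}
Assume $\mathrm H(c,r_0,L)$ with $L$ dyadic, and let $r_0\le w\le L$ and $\epsilon>0$. Up to probability $C\epsilon^a+C(r_0/w)^a$, every path from line $0$ to line $L$ that is taut above line $2L$ and has $\pi_0,\pi_L\in I_{\epsilon L}$ satisfies $\pi_{L/2}\in I_w$.
\end{lemma}

\begin{proof}
Let $N$ be dyadic with $N^{150}\le L/r_0$, and put $\ell_j=L/N^j$. We claim that up to probability $CN^{-1/4}$ all taut paths satisfy
\begin{equation}\label{step}
\pi_0,\pi_L\in I_{\ell_7}\quad\Longrightarrow\quad\pi_{L/4},\pi_{L/2},\pi_{3L/4}\in I_{\ell_7/256}.
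\end{equation}
We may take $N$ large. By Markov's inequality, the following hold up to probability $C/N$:
\begin{itemize}
\item $\sum_{j<N^4}|T_{\ell_4}(0,j\ell_4)-c\ell_4|\le\ell_{10}$;
\item $U_{\ell_7}\le\ell_6$, seen from $(0,0)$ and from $(0,L)$;
\item Lemma~\ref{window} applies with $k=\ell_{10}$, $c'=c-N^{-10}$ and $\Lambda=N$.
\end{itemize}
Comparison with a path through the points $(0,j\ell_4)$ shows that $\pi$ has total slack at most $5\ell_6$. In particular it is $\ell_6$-steady.

Consider the multiples $t$ of $\ell_4$ in $(L/16,L/8]$ and in $(7L/8,15L/16]$. Call $t$ \emph{good} if
\begin{enumerate}[(1)]
\item all $\ell_6$-steady paths from $I_{\ell_7}$ to line $t-\ell_4$ end in $I_{\ell_5}$;
\item all $\ell_{10}$-steady paths from $I_{\ell_5}$ on line $t-\ell_4$ to line $t$ end in $I_{\ell_9}$;
\item $U_{\ell_9}\le\ell_8$, seen from $(0,t)$;
\item for $t\le L/8$, all $\ell_8$-steady paths from $I_{\ell_9}$ on line $t$ to one of the lines $L/4$, $L/2$, $3L/4$ end in $I_{\ell_7/256}$.
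\end{enumerate}
By Lemmas~\ref{conf} and~\ref{mom}, each $t$ is good up to probability $CN^{-1/4}$. By Markov's inequality we may assume that each range contains $N^4/32$ good values. For one of these, the slack of $\pi$ on $[t-\ell_4,t]$ is at most $160\ell_{10}$, so that $\pi_t\in I_{\ell_9}$ by (1) and (2). Let $t<t'$ be the values so found in the two ranges. By (3) and tautness, the slack on $[t,t']$ is at most $5\ell_8$. Now (4) gives \eqref{step}.

Apply \eqref{step} to the intervals of length $L_i=2^{-i}L$ centred at $L/2$, up to the first $i$ with $L_i\le w$. Take for $N_i$ the largest dyadic number not exceeding $\min(2^i\epsilon^{-1/7},(L_i/r_0)^{1/150})$. Since $N_{i+1}\le2N_i$, each conclusion implies the next hypothesis. Finally, $\sum_iN_i^{-1/4}\le C\epsilon^a+C(r_0/w)^a$.
\end{proof}

For given $\pi$ and $m$, put $v_j=S_{(j-1)m,jm}(\pi_{(j-1)m})$. We say that $\pi$ is \emph{$w$-pinned at $j$} if $v_{j+1}=S_{jm,(j+1)m}(v_j)$, and $(v_j,jm)$ is joined to $(\pi_{jm},jm)$ in time at most $w$ within the next $m/2$ layers.

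Suppose that $\pi$ is $w$-pinned at $j$ and $j+1$, and is $k$-steady with $Bk<m/2$. Then $\pi[jm,(j+1)m]$ stays above line $(j+2)m$, whence
\begin{equation}\label{block}
\tau(\pi[jm,(j+1)m])\ge T_m(v_j,jm)-2w .
\end{equation}

\begin{proposition}\label{pin}
Assume $\mathrm H(c,r_0,m)$, with $m,\delta$ dyadic and $r_0\le\delta^3m$. Up to probability $C\delta^a$, every $\delta m$-steady path from $I_m$ to line $3m$ that is taut above line $4m$ is $r_0\delta^{-2}$-pinned at $2$. We may also require that a prescribed event of probability at least $1-\delta$ occurs in the half-plane seen from $(v_2,2m)$.
\end{proposition}

\begin{proof}
Take $\mathcal C$ from Proposition~\ref{sparse}. For $y\in\mathcal C$, work in the half-plane seen from $(y,m)$, and consider the paths with $\pi_m\in y+I_{\delta m}$. Put $w=r_0/\delta$. Each of the following statements holds up to conditional probability $C\delta^a$.

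The edges of $I_{\delta m}$ have no descendants after $m$ generations, so $v_2$ lies on the new axis. By Lemma~\ref{conf}, the paths are in $I_{\sqrt\delta m}$ at depths $m/2$ and $3m/2$. By Lemma~\ref{attract}, they are in $I_w$ at depth $m$. Seen from $(v_2,2m)$, the edges of $I_w$ have no descendants after $m$ generations, we have $U_w\le w/\delta$, and the prescribed event occurs. It remains to sum over $y\in\mathcal C$.
\end{proof}

\subsection{The order of the fluctuations}

\begin{proposition}\label{boot}
There is $c\ge1$ such that for fixed $\chi>1/2$ and $p\ge1$, all dyadic $m$, and all $R$ admissible at scale $m$,
\[
\|T_m-cm\|_p+\|\uT_m-cm\|_p\le Cm^\chi .
\]
\end{proposition}

\begin{proof}
We may assume that $1/2+3/p<\chi<2/3$. With $R=\log^2s$, put $\mu_s=\E T_s$ and
\[
z_s=\|T_s-\mu_s\|_p+\|\uT_s-\mu_s\|_p+|\mu_s-2\mu_{s/2}| .
\]
We change between admissible levels by Lemma~\ref{mom} without further mention.

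\emph{Step 1: $z_m=o(m)$.} Restart a minimiser for $X_s$ at its endpoint repeatedly. This bounds $X_{js}$ by a sum of $j$ independent copies of $X_s$. For $j=2$ we get $\E X_{2s}\le2\E X_s+Cs^{1/3}$, so $\E X_s/s$ has a limit $c$. For $s\asymp\sqrt m$ we get $\E(X_m/m-c)^+\to0$. Hence $X_m/m\to c$ in $L^1$, and $c\ge1$ by Lemma~\ref{cheap}.

Cover $I_m$ by $\epsilon^{-2}$ translates of $I_{\epsilon m}$. The largest of the corresponding copies of $U_{\epsilon m}$ has $L^3$-norm at most $C\epsilon^{1/3}m$. Hence $\uT_m/m\to c$ in probability.

By Lemma~\ref{window} with $k=\epsilon m$ and $c'=c-\epsilon$, a minimiser for $X_m$ is $\epsilon m$-steady with high probability. By Lemma~\ref{conf} it ends in $I_{\sqrt\epsilon m}$ up to probability $C\epsilon^{1/8}$. Joining its end to the axis shows that $T_m/m\to c$ in probability. Lemma~\ref{mom} upgrades these limits to $L^p$.

\emph{Step 2: induction.} We claim that there is $\lambda_0$ with the following property. If $r_0\ge1$, $\lambda:=\ell/r_0\ge\lambda_0$, and $z_s\le r_0^{1-\chi}s^\chi$ for all dyadic $s<\ell$, then this bound also holds for $s=\ell$.

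Take dyadic $\delta\asymp\lambda^{-1/20}$ and $K\asymp\lambda^\eta$, with a small constant $\eta>0$ chosen below. Put
\[
m=\ell/K,\quad z=r_0^{1-\chi}m^\chi,\quad c_m=\mu_m/m,\quad r_1=r_0\lambda^{1/100},\quad R=\log^2\ell .
\]
Since $|\mu_s/s-c_m|\le\sum_{s<s'\le m}z_{s'}/s'$, condition $\mathrm H(c_m,r_1,m)$ holds. We have $T_\ell\le\sum_{j<K}T_m(0,jm)$, and the terms are $1$-dependent. Thus
\begin{equation}\label{up}
\|(T_\ell-c_m\ell)^+\|_p\le C\sqrt Kz.
\end{equation}

Next we bound $V=(c_m\ell-\uT_\ell)^+$. On $\{V>0\}$ let $\pi$ be a minimiser for $\uT_\ell$. It stays between $\gamma_{\pm K\ell^2}$ up to probability $Ce^{-aK}+Ce^{-a\sqrt\ell}$. As $V\le C\lambda z$, we may ignore the exceptional event.

Cover this window on line $jm$ by $N_j$ translates of $I_m$. By \eqref{gw}, $\|N_j\|_{4/3}\le CK^3$. Let $M_j$ be the maximum of $(c_mm-\uT_m)^+$ over these translates. Then $M_j$ is $\cF_{(j+1)m}$-measurable, and
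\[
V\le\sum_{j<K}M_j,\qquad \E[M_j^p\mid\cF_{jm}]\le CN_jz^p .
\]
Let $E$ be the event that Proposition~\ref{pin} applies to all these translates, and that Lemma~\ref{window} applies with $L=\ell$, $k=\delta m$, $c'=c_m-k/\ell$ and $\Lambda=K$. For small $\eta$ and large $\lambda$,
\[
\P(E^c)\le CK^4\delta^a+CK(\ell/k)^4(r_1/k)^{1/3}+Ce^{-aK}\le K^{-4p}.
\]

On $E^c$, split $\sum_jM_j$ into a martingale and the sum of the conditional means. Burkholder's and H\"older's inequalities give
\[
\|V\mathbf 1_{E^c}\|_p\le CK^{1/2+3/p}z+Cz\sum_j\big(\|N_j\|_{4/3}\,\P(E^c)^{1/4}\big)^{1/p}\le CK^{1/2+3/p}z .
\]

On $E$, the path $\pi$ has slack at most $k$, so it is $k$-steady. It is therefore $r_1\delta^{-2}$-pinned at $2,\dots,K-1$, and the points $v_j$ lie on a single left-most geodesic. By \eqref{block},
\[
V\le M_0+M_1+M_{K-1}+2Kr_1\delta^{-2}+\max_v\Big|\sum_{j=2}^{K-2}\big(T_m(S_{2m,jm}(v),jm)-c_mm\big)\Big| .
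\]
Here $v$ runs over the image under $S_{m,2m}$ of the window on line $m$. This set is $\cF_{2m}$-measurable and has expected size $O(K^3)$ by \eqref{ext}. Each sum has conditional $L^p$-norm at most $C\sqrt Kz$, and $Kr_1\delta^{-2}\le z$. Altogether $\|V\|_p\le CK^{1/2+3/p}z$.

With \eqref{up} and $\uT_\ell\le T_\ell$, both $T_\ell$ and $\uT_\ell$ are within $CK^{1/2+3/p}z$ of $c_m\ell$ in $L^p$. The same argument applies to $\ell/2$ with the same $m$. So $z_\ell\le CK^{1/2+3/p}z\le K^\chi z$ for large $\lambda$, as claimed.

\emph{Step 3.} Define $r_0$ by $r_0^{1-\chi}=\max(1,\max_{s\le\ell_0}z_s/s^\chi)$. By Step 1, $\ell_0/r_0\ge\lambda_0$ for some large $\ell_0$. Step 2 then gives $z_s\le Cs^\chi$ for all $s$. Finally, $|\mu_m-cm|\le m\sum_{s>m}z_s/s\le Cm^\chi$.
\end{proof}

From now on $c$ is this constant. Condition $\mathrm H(c,r_0,L)$ holds as soon as $r_0$ is large and $R$ is admissible on $[r_0,L]$.

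\subsection{A central limit theorem}
Let $T_m^\circ$ be the least time from $(0,0)$ to $(0,m)$ within the first $m$ layers.

\begin{proposition}\label{clt}
Let $m\to\infty$ through dyadic values, with $\log^2(2m)\le R\le\log^3m$. Then
\[
\|T_m-cm\|_2\le C\sqrt m,\qquad\|T^\circ_m-T_m\|_2\le Cm^{1/2-a},\qquad\frac{T_m-cm}{\sqrt m}\cd\mathcal N(0,\sigma^2).
\]
Here $\sigma$ depends only on the law of $\iota$, and $\sigma>0$ unless $\iota$ is constant.
\end{proposition}

\begin{proof}
For dyadic $m^{1/4}\le s\le m$ put $G_s=T_s+T_s(0,s)-T_{2s}\ge0$. Let $\pi$ be a minimiser for $T_{2s}$. By Lemma~\ref{attract} with $r_0=s^{1/10}$ and $w=s^{1/5}$, and by Lemma~\ref{mom}, the point $(\pi_s,s)$ is joined to $(0,s)$ in time $s^{1/4}$ within the next $2w$ layers, up to probability $Cs^{-a}$.

If $\pi[0,s]$ meets line $2s$, or if $\pi$ meets line $3s$, then $\pi$ takes at least $s$ steps after first reaching line $2s$. By Lemma~\ref{cheap} this forces $T_{2s}-\uT_{2s}\ge s$, which has probability at most $Cs^{-1/3}$. Hence $\P(G_s>2s^{1/4})\le Cs^{-a}$. Also $\|G_s\|_4\le Cs^\chi$ for every $\chi>1/2$. By H\"older's inequality, $\|G_s\|_2\le Cs^{1/2-a}$.

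Concatenate minimisers for $T_s(0,m-2s)$, for $s=m/2,m/4,\dots$ down to order $m^{1/4}$, and finish along the axis. By telescoping, $T_m^\circ-T_m$ is at most $CRm^{1/4}$ plus one copy of each $G_s$. This proves the second bound.

It follows that $T_{2m}$ is within $Cm^{1/2-a}$ in $L^2$ of a sum of two independent copies of $T_m^\circ$. Taking means and summing over scales gives $|\mu_m-cm|\le Cm^{1/2-a}$. Let $\nu_m$ be the law of $(T_m-\mu_m)/\sqrt m$ for $R=\log^2m$. Let $\Phi$ send the law of $\xi$ to that of $(\xi+\xi')/\sqrt2$, with $\xi'$ an independent copy. In the quadratic Wasserstein distance, $\nu_{2m}$ is within $Cm^{-a}$ of $\Phi\nu_m$, and $\Phi$ does not expand distances between centred laws. So $\nu_{2^jm}$ is within $Cm^{-a}$ of $\Phi^j\nu_m$ for all $j$. The classical central limit theorem shows that $\nu_m$ converges to some $\mathcal N(0,\sigma^2)$, and that its standard deviation is $\sigma+O(m^{-a})$.

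Let $\iota$ be non-constant. To get $\sigma>0$ it now suffices to prove $\operatorname{Var}T_m\ge m^{1-o(1)}$. Call a self-avoiding path \emph{near-optimal} if it competes for $T_m$ and has time at most $T_m+1$. Such paths are taut. By Lemma~\ref{window}, with high probability they are all $\epsilon m$-steady, where $\epsilon\to0$ slowly. For $t\in[m/4,3m/4]$, apply Lemma~\ref{conf} at $t\pm m/8$ and then Lemma~\ref{attract} with $r_0=R^4$. With high probability, all near-optimal paths have $\pi_t\in I_{R^5}$.

We now repeat this at a dyadic scale $L\asymp R^6$, with $R'=\log^2L$ and $t\in[m/3,2m/3]$. Consider the $L^2$-neighbourhood of $I_L$ in the half-plane seen from $(0,t-L/2)$. As in Lemma~\ref{mom}, with high probability all clusters that meet it are $R'$-small, so they do not separate $(0,0)$ from $(0,m)$. Lower the truncation level to $R'$ on these clusters. By Lemma~\ref{detour} this leaves $T_m$ unchanged, so near-optimal paths remain near-optimal. By \eqref{zig} the ends of $\pi[t-L/2,t+L/2]$ are at distance $O(L)$. By Lemma~\ref{cheap}, this path and its competitors therefore stay in the neighbourhood. So it is taut for the level $R'$. Lemma~\ref{attract} gives $\pi_t\in I_w$ with $w=\log^9L$, again with high probability.

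Let $E_t$ be the set of edges of layer $t$ incident to $I_w\times\{t\}$. With high probability $|E_t|\le w^3=o(\log m)$, and every near-optimal path uses $E_t$. Choose $x_0<x_1$ and $p_0>0$ with $\P(\iota\le x_0)\ge p_0$ and $\P(\iota\ge x_1)\ge p_0$. Let $T_t^-\le T_m\le T_t^+$ arise, in a monotone coupling, by conditioning all weights in $E_t$ to be at most $x_0$ or at least $x_1$. On the above event $T_t^+-T_t^-\ge\min(1,x_1-x_0)$, because either $T_t^+>T_m+1$ or a minimiser for $T_t^+$ is near-optimal. The sets $E_t$ are disjoint, so Bessel's inequality given the map yields
\[
\operatorname{Var}T_m\ge\sum_t\E\Big[\tfrac12\,p_0^{|E_t|}\,\E[T_t^+-T_t^-\mid\cL]^2\Big]\ge m^{1-o(1)}.\qedhere
\]
\end{proof}

\section{First-passage percolation on finite triangulations}\label{s:finite}

From now on $R=\log^2n$. Let $d_R$ be the distance on $\cT_n$ for the truncated weights, and put
\[
D=d_R-c\,d,\qquad\omega(r)=\max_{d(x,y)\le r}|D(x,y)| .
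\]
Note that $D$ is subadditive along $d$-geodesics and superadditive along $d_R$-geodesics. We write $\bar d=n^{-1/4}d$, $\bar D=n^{-1/8}D$ and $\bar\omega(\epsilon)=n^{-1/8}\omega(\epsilon n^{1/4})$. We work on the event of Lemma~\ref{cheap}(i). The results of Section~\ref{s:half} also apply to $\iota\equiv1$, that is, to $d$-geodesics.

\subsection{A modulus of continuity}

\begin{lemma}\label{count}
Let $m,K$ be dyadic and $b\le r=Km$. Let $A_j\in\cF_{(j+4)m}$ be events with $\P_q(A_j\mid\cF_{jm})\le K^{-2}$ whenever $K^{1/200}m^2\le Y_{jm}\le K^3m^2$. Call $j<b/m$ \emph{spoiled} if $Y_{jm}$ is outside this range, or $A_j$ occurs, or $(j+6)m>b$. Then
\[
\P(\cO_{b,\beta},\text{ more than $K^{1/100}$ indices are spoiled})\le C\beta^{-3/2}e^{-K^a}.
\]
\end{lemma}

\begin{proof}
By \eqref{hull} and \eqref{ext}, the event that $Y_{jm}>Kr^2$ for some $jm\le b-m$ contributes at most $C\beta^{-3/2}K^3e^{-K/6}$. From size at most $K^{1/200}m^2$, the process dies within $K^{1/400}m$ generations with probability at least $a$. So there are fewer than $K^{1/100}/3$ indices with $0<Y_{jm}<K^{1/200}m^2$, up to $\P_q$-probability $Ce^{-K^a}$. In each residue class modulo $4$, the number of other indices for which $A_j$ occurs is dominated by a binomial variable with parameters $K$ and $K^{-2}$. Apply \eqref{transfer} with $s=m$ and $\Lambda=K$.
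\end{proof}

For dyadic $r$ we write $\lambda=n^{1/4}/r$.

\begin{lemma}\label{rough}
With probability tending to one as $n\to\infty$ and then $\lambda_0\to\infty$:
\begin{enumerate}[\rm(i)]
\item if $\lambda\ge\lambda_0$, every ball of radius $r$ has at least $n\lambda^{-9}$ vertices;
\item if $r\ge n^{1/13}$ and $d(x,y)\le r$, then $D(x,y)\ge-r^{0.995}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is trivial for $\lambda\ge n^{1/9}$. We pass from $r$ to $4r$. Take $K\asymp\lambda$ and $b=r$. Let $A_j$ be the event that no slot in the $m$ layers below line $jm$ has at least $am^4$ vertices and diameter at most $Cm$.

A cell has such a slot with probability at least $am^{-3}$. By \eqref{gw} and Doob's inequality, a group of $Mm^2$ edges keeps half its size for $m$ generations with probability at least $3/4$, if $M$ is a large constant. It therefore produces such a slot with probability at least $1/2$. Disjoint groups are independent, so Lemma~\ref{count} applies. If some index is not spoiled, the ball of radius $2r$ around $o$ has at least $an\lambda^{-8}$ vertices.

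Suppose that (i) holds for $r$ but fails for the ball of radius $4r$ around $x$. By (M1) we may assume that there is $x'$ with $d(x,x')>5r$. For all $o,o'$ within distance $r$ of $x,x'$ respectively, $\cO_{r,\lambda^{-9}}$ holds and all indices are spoiled. By Markov's inequality this has probability at most $C\lambda^{32}e^{-K^a}$, which is summable over the scales.

(ii) Take $K\asymp r^{1/100}$. Let $A_j$ be the event that some path crosses the $m$ layers below line $jm$ in time less than $cm-m^{3/4}$. By locality and Proposition~\ref{boot}, its conditional probability is at most $CK^3m^{-1/12}\le K^{-2}$. Apply Lemma~\ref{count} with $\beta=1/n$, and sum over all $b$ and all pairs $(o,o')$. With $b=d(x,y)-1$ we get $d_R(x,y)\ge(b/m-K^{1/100})(cm-m^{3/4})$, which suffices.
\end{proof}

\begin{proposition}\label{modulus}
With probability tending to one as $n\to\infty$ and then $\lambda_0\to\infty$, we have $\omega(r)\le\sqrt r\,\lambda^{1/4}=n^{1/16}r^{1/4}$ for all dyadic $r$ with $\lambda\ge\lambda_0$. Moreover, $\max|\bar D|$ is tight.
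\end{proposition}

\begin{proof}
For $r\le n^{1/13}$ the bound $\omega(r)\le Rr$ suffices. We proceed by induction on $r$. Choose dyadic $\delta\asymp\lambda^{-1/2000}$ and $K\asymp\delta^{-a/10}$, with $a\le1$ from Proposition~\ref{pin}. Put $m=r/K$, $k=\delta m$ and $w=R^4\delta^{-2}$. Then $r^{0.995}=o(k)$ and $Rw=o(\sqrt m)$.

Let $A_j$ be the event that the following fails for one of the two metrics. Every $k$-steady path from line $jm$ to line $(j+3)m$ that has length at most $3Bm$ in this metric, and is taut between lines $jm$ and $(j+4)m$, is $w$-pinned at $j+2$ and satisfies
\begin{equation}\label{typ}
|T_m(v_{j+2},(j+2)m)-cm|\le C\sqrt m/\delta .
\end{equation}
Here $T_m$ refers to the random weights in both cases. By locality and Propositions~\ref{pin} and~\ref{clt}, the conditional probability of $A_j$ is at most $CK^3\delta^a\le K^{-2}$.

Put $\beta=\lambda^{-18}$. Call $(o,o')$ \emph{bad} if the event of Lemma~\ref{count} occurs for some multiple $b\le r$ of $m$. Up to probability $CK\beta^{-7/2}e^{-K^a}$, fewer than $(\beta n)^2$ pairs are bad. These probabilities are summable over the scales.

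Let $r/2<d(x,y)\le r$. By Lemma~\ref{rough}(i), there is a pair that is not bad with $d(o,y)\le k$ and $d(o',x)\le k$. Let $b$ be the largest multiple of $m$ not exceeding $d(x,y)-2m$. The outer part contains the ball of radius $k$ around $x$, so $\cO_{b,\beta}$ holds. Thus at most $K^{1/100}$ indices are spoiled.

Suppose that $D(x,y)<0$, and let $\pi$ be a $d_R$-geodesic from $x$ to $y$. It has at most $cr$ edges. For vertices $z,z'$ in this order on $\pi$, apply Lemma~\ref{rough}(ii) to $(x,z)$ and $(z',y)$. This gives
\[
d_R(z,z')\le c\big(d(x,y)-d(x,z)-d(z',y)\big)+k\le c\big(d(z,o)-d(z',o)\big)+(2c+1)k .
\]
So $\pi$ is $k$-steady between lines $0$ and $b-m$. Cut it at its last visits to the lines $jm$, for $j<b/m$. The ends of each piece are within distance $Cm$. If $j-2$ and $j-1$ are not spoiled, the ends of $\pi[jm,(j+1)m]$ are within distance $m+2w$, and \eqref{block} and \eqref{typ} give $D\ge-C\sqrt m/\delta$ for them.

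If $D(x,y)\ge0$, cut a $d$-geodesic in the same way. It is $k$-steady as well. If $j-2$ and $j-1$ are not spoiled, the ends of the corresponding piece are at distance at least $m$, and they are joined in time $T_m(v_j,jm)+2Rw$. So $D\le C\sqrt m/\delta$ for them.

In both cases, the induction hypothesis yields
\[
|D(x,y)|\le CK\sqrt m/\delta+CK^{1/100}\omega(Cm)\le C\sqrt r\big(\sqrt K/\delta+K^{1/100-1/4}\lambda^{1/4}\big).
\]
This is at most $\sqrt r\lambda^{1/4}$ for large $\lambda$.

For tightness, cut $d$-geodesics into pieces of $n^{1/4}/(2\lambda_0)$ edges. With (M1) this bounds $\bar D$ from above. Then $d_R$-geodesics have $O_p(n^{1/4})$ edges, and cutting them bounds $\bar D$ from below.
\end{proof}

\subsection{Typical geodesics}
Fix $\epsilon>0$. Let $h$ be the dyadic number in $(\epsilon n^{1/4},2\epsilon n^{1/4}]$, and let $b$ be the largest multiple of $h$ not exceeding $d(o,o')-2h$. By (M1), outside an event of small probability, $b/h$ is bounded and $\cO_{b,\beta}$ holds for a fixed $\beta$ whenever $b>0$. By \eqref{transfer}, an event in $\cF_{b-h}$ therefore has vanishing probability if its $\P_q$-probability vanishes uniformly in $q$. We use this throughout the subsection. In particular, lines $t\le b-2h$ are unlikely to be short, since
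\begin{equation}\label{short}
\P_q(Y_t\le y,\ Y_{t+h}>0)\le y/h^2 .
\end{equation}

\begin{lemma}\label{gate}
Let $t\in[h,b-3h]$ be a function of $n$ and $b$. The following holds with probability tending to one as $n\to\infty$ and then $\delta\to0$. Let $\pi$ be a geodesic for $d_R$ or $d$ from the outer part to a vertex within distance $h$ of $o$. Suppose that $\bar d(o',z)+\bar d(z,o)\le\bar d(o',o)+\delta$ for all $z\in\pi$. Then $(\pi_t,t)$ is joined to $(0,t)$ below line $t$ by a path of length at most $n^{1/10}$ in the same metric.
\end{lemma}

\begin{proof}
Take a dyadic $L\asymp\eta h$, with $\eta$ small. By \eqref{short}, locality applies at scale $L$ from $(0,t-L)$ with probability close to one. By (M1) and (M2), for $s=t\pm L/2$ the point $(\pi_s,s)$ is within distance $g$ of $(0,s)$, where $g/L$ is as small as we wish once $\delta$ is small. In particular $\pi[t-L/2,t+L/2]$ has length at most $BL$.

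Apply Lemma~\ref{wall} to the $\Lambda g^2$ trees on each side of $(0,s-g)$, and Markov's inequality to their descendants on line $s$. Up to probability $C/\Lambda$, we get $\pi_s\in I_{\Lambda g}$. Take $\Lambda=\sqrt{L/g}$, and apply Lemmas~\ref{attract} and~\ref{mom} with $r_0=R^4$ and $w=n^{1/11}$.
\end{proof}

Let $Q(\epsilon,\delta)$ be the maximum of $|\bar D(x,y)-\bar D(o',o)|$ over all $x,y$ with
\[
\bar d(o',x)\le\epsilon,\qquad\bar d(y,o)\le\epsilon,\qquad\bar d(o',x)+\bar d(x,y)+\bar d(y,o)\le\bar d(o',o)+\delta .
\]
By Proposition~\ref{modulus}, Lemma~\ref{gate} applies with $2\delta$ to both kinds of geodesics from $x$ to $y$. They pass near $z=(0,h)$ and $z'=(0,b-3h)$, so
\[
D(x,y)=D(x,z)+D(z,z')+D(z',y)+O(n^{1/10}).
\]
This includes the pair $(o',o)$. Hence for all $\eta>0$,
\begin{equation}\label{cont}
\lim_{\delta\to0}\limsup_n\P\big(Q(\epsilon,\delta)>4\bar\omega(20\epsilon)+\eta\big)=0 .
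\end{equation}
If $b<4h$, the inequality $Q\le4\bar\omega(20\epsilon)$ is trivial.

Let $\mathcal X$ denote $\cT_n$ with its weights and with independent uniform vertices $o_1=o$, $o_2=o'$, $o_3,\dots$.

\begin{proposition}\label{swap}
Fix $\vartheta\in\mathbb R$. There is a coupling of $\mathcal X$ with a copy $\mathcal X'$ such that:
\begin{enumerate}[\rm(i)]
\item the weighted maps agree outside a region whose boundary lies, in both maps, within distance $o_p(n^{1/4})$ of a geodesic from $o_1$ to $o_2$;
\item for each $i$, with high probability $o_i=o_i'$ lies outside this region, and $\bar d'(o'_i,o'_j)-\bar d(o_i,o_j)\to0$ in probability for all $i,j$;
\item $\E[e^{\mathrm i\vartheta\bar D'(o_1',o_2')}\mid\mathcal X]-e^{-\vartheta^2\sigma^2\bar d(o_1,o_2)/2}\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
By a diagonal argument, it suffices to make the errors vanish as $n\to\infty$, then $K\to\infty$, then $\Lambda\to\infty$, then $\epsilon\to0$. Here $K$ is dyadic and $\Lambda$ is an integer. Put $m=h/K$, $x=\sqrt Km^2$ and $J=\{j:h\le jm<b-3h\}$. For $j\in J$ and $1\le u\le\Lambda$, let $F_j^{u}$ and $F_j^{-u}$ be the $u$th groups of $x$ trees to the right and left of the axis on line $jm$, cut at line $(j+1)m$. The region is the union of all these groups.

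Let $E$ be the event that for each $j\in J$ we have $Y_{jm}\ge4\Lambda x$, and at least three trees from line $jm$ reach line $(j+1)m$. By \eqref{short} and \eqref{ext}, $\P(E)\to1$. On $E$, obtain $\mathcal X^u$ by exchanging $F_j^1$ with $F_j^u$ and $F_j^{-1}$ with $F_j^{-u}$, together with their weights, for all $j\in J$. Off $E$, do nothing.

The exchange preserves $E$, all $Y_t$, the number of vertices and the outer part. It also preserves simplicity. Indeed, a loop or double edge can only arise in a layer where at most two cells have children. It is therefore an involution that preserves the law of the weighted map with its points $o,o'$. We keep the other $o_i$ if they lie outside the region, and redraw them inside it otherwise. Let $\mathcal X'=\mathcal X^u$ for a uniform $u$.

By Markov's inequality, with probability tending to one the top and bottom of the region have length at most $K^{-1/4}h^2$ for every $j\in J$. By \eqref{zig}, each boundary vertex is then within distance $g=CK^{-1/8}h\log K$ of the axis point on its line, again with probability tending to one. This holds in both maps and proves (i).

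Consider a geodesic between points outside the region, whose first and last visits to the region are on lines $t$ and $t'$. In the other map, the part between these visits can be replaced by a path of length $|t-t'|+2g$. So distances change by at most $2g$. The region has $O(\Lambda K^{-3/2}n^{3/4})$ cells on average. The size $N$ of a cell satisfies $\E\min(N,n)\le Cn^{1/4}$, by \eqref{enum}. Hence the region contains a vanishing proportion of the vertices, which gives (ii).

Let $\xi_j^u$ be the least time between the ends of the common side of $F_j^{-u}$ and $F_j^u$, when these two groups are glued together. Put $\xi^u=n^{-1/8}\sum_{j\in J}(\xi_j^u-cm)$. Apply Lemma~\ref{gate} at the multiples of $m$ to a $d_R$-geodesic $\pi$ from $o'$ to $o$. By Proposition~\ref{modulus}, $\pi[jm,(j+1)m]$ stays above line $(j+2)m$, so its time is $T_m(0,jm)+O(n^{1/10})$. By locality and Proposition~\ref{clt}, this equals $\xi_j^1+o_p(n^{1/8})$ up to probability $Ce^{-a\sqrt K}$. Thus $|\bar D(o,o')-\xi^1|\le2\bar\omega(20\epsilon)+o_p(1)$. By invariance, the same holds for $\xi^u$ in $\mathcal X^u$.

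Under $\P_q$, supply fresh independent groups whenever $Y_{jm}<4\Lambda x$. Then the $\xi_j^u$ are independent and identically distributed. By Proposition~\ref{clt}, the average $\Lambda^{-1}\sum_ue^{\mathrm i\vartheta\xi^u}$ is within $\Lambda^{-1/2}+o(1)$ in $L^2$ of $\exp(-\vartheta^2\sigma^2|J|mn^{-1/4}/2)$. As $|J|m=d(o,o')+O(h)$, this gives (iii).
\end{proof}

\subsection{The limit field}

\begin{proposition}\label{limit}
Every sequence of values of $n$ has a subsequence and a coupling in which almost surely $\cT_n\to\mathbf M$, $o_i\to u_i$, and the following hold for all vertices $x_n,y_n$ and both signs.
\begin{enumerate}[\rm(i)]
\item If $x_n\to u_i$ and $y_n\to u_j$ with $i\ne j$, then $\bar D(x_n,y_n)\to\sigma W_{ij}$.
\item If $x_n\to u_i$, then $\limsup_n\pm\bar D(x_n,y_n)\le\limsup_{j\to\infty}\pm\sigma W_{ij}$.
\item In all cases, $\limsup_n\pm\bar D(x_n,y_n)\le\limsup_{i,j\to\infty}\pm\sigma W_{ij}$.
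\end{enumerate}
In particular, $\max|\bar D|\cd\sigma\sup_{i\ne j}|W_{ij}|<\infty$.
\end{proposition}

\begin{proof}
By tightness and Skorokhod's theorem, we may assume that the maps converge inside a common compact space. We may also assume that $\max|\bar D|$, all $\bar D(o_i,o_j)$, all $\bar\omega(\epsilon)$ and the variables $Q(\epsilon,\delta)$ of all pairs $(o_i,o_j)$ converge, for rational $\epsilon,\delta$. Write $V_{ij}=\lim\bar D(o_i,o_j)$ and $\omega_*(\epsilon)=\lim\bar\omega(\epsilon)$. By Proposition~\ref{modulus}, $\omega_*(\epsilon)\to0$ as $\epsilon\to0$. As $\max|D|=o(n^{1/4})$, geodesics for either metric converge along subsequences to geodesics of $\mathbf M$.

\emph{Extension to all geodesics.} Let $\eta:[0,T]\to\mathbf M$ be a geodesic with $T>0$. Say that $(i,j)$ \emph{$\epsilon$-fits} $\eta$ if $u_i,u_j$ are at distance less than $\epsilon$ from its respective ends, and $[u_i,u_j]\supset\eta[\epsilon,T-\epsilon]$. By (M3) there are such pairs for every $\epsilon$, with $i,j$ arbitrarily large. If $z_n\to\eta(\epsilon)$ and $z_n'\to\eta(T-\epsilon)$, then \eqref{cont} gives
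\[
\limsup|\bar D(z_n,z'_n)-V_{ij}|\le4\omega_*(40\epsilon).
\]
So the values $V_{ij}$ of $\epsilon$-fitting pairs have a limit $V(\eta)$ as $\epsilon\to0$. For $T=0$ put $V(\eta)=0$. Cutting a discrete geodesic at such points $z_n,z_n'$ shows that, along any subsequence,
\begin{equation}\label{sand}
\begin{aligned}
\limsup\bar D(x_n,y_n)&\le V(\eta)&&\text{if $d$-geodesics from $x_n$ to $y_n$ tend to $\eta$},\\
\liminf\bar D(x_n,y_n)&\ge V(\eta)&&\text{if $d_R$-geodesics from $x_n$ to $y_n$ tend to $\eta$}.
\end{aligned}
\end{equation}
This proves (i) and (iii) with $V_{ij}$ in place of $\sigma W_{ij}$. If $\eta$ starts at $u_i$, then by (M2) it is a limit of geodesics $[u_i,u_j]$ with $j\to\infty$. Applying \eqref{sand} to a diagonal sequence shows that the corresponding $V_{ij}$ tend to $V(\eta)$. This gives (ii). Finally, cutting both discrete geodesics from $o_i$ to $o_j$ shows that $V$ is additive along $[u_i,u_j]$.

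\emph{The law of $V$.} Let $\mathcal G$ be generated by the distances between the $u_i$, which determine $\mathbf M$. Take a joint subsequential limit of the two copies in Proposition~\ref{swap}. By part (ii) of that proposition they have the same $\mathcal G$. By part (i), $V'_{kl}=V_{kl}$ whenever $[u_k,u_l]$ is disjoint from $[u_1,u_2]$, because the discrete geodesics between $o_k$ and $o_l$ eventually avoid the region. Part (iii) then shows that, given $\mathcal G$ and these $V_{kl}$, the variable $V_{12}$ is centred Gaussian with variance $\sigma^2d(u_1,u_2)$. By symmetry and induction, the values of $V$ on pairwise disjoint geodesics $[u_i,u_j]$ are independent centred Gaussians given $\mathcal G$, with variance $\sigma^2$ times the length.

By uniqueness, two geodesics $[u_i,u_j]$ have a connected intersection. So finitely many of them form a finite graph, and each is a union of edges of this graph. Shrink the edges slightly to make them disjoint. Then replace them by disjoint fitting geodesics, chosen $\mathcal G$-measurably. Passing to the limit shows that the values of $V$ on the edges are also conditionally independent centred Gaussians, with variance $\sigma^2$ times the length. By additivity, $(V_{ij})$ has the conditional law of $(\sigma W_{ij})$.
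\end{proof}

\section{Proofs of the main theorems}\label{s:end}

By \eqref{cluster}, with high probability all clusters of $\cT_n$ have $O(\log n)$ triangles. We work on this event.

\begin{proof}[Proof of Theorem~\ref{main2}]
Use Lemma~\ref{detour} with the threshold that defines $\mathcal K_n$ in place of $H$. All clusters are $R$-small, and none separates two vertices of $\mathcal K_n$. Hence $\df=d_R$ on $\mathcal K_n$. By Proposition~\ref{limit}, it remains to show that $o$ and $o'$ are joined by light edges with high probability.

Otherwise, some minimal cut that separates them consists of heavy edges. If it has $j$ edges, it is a cycle of $j$ triangles in the dual. Either one of these triangles is incident to $o$ or $o'$, or their edges contain a cycle of length $q\le3j$ with $o$ and $o'$ on different sides. By \eqref{enum}, the expected number of such cycles of length $q$ is at most
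\[
C^qn^{3/2}\sum_{i+i'=n+1-q}(ii')^{-3/2}\le C^q,
\]
where $i,i'\ge1$. At most $3^j$ dual cycles of length $j$ pass through a given triangle, and the mean degree is less than $6$. So the expected number of cuts with $j$ edges is at most $C^j$. The probability that an edge is heavy tends to zero, and summing over $j$ completes the proof.
\end{proof}

For a vertex $x$ of degree three, let $\xi_x$ be the smallest weight of its edges. Put $\xi_x=0$ for all other vertices. For $n>3$, vertices of degree three are never adjacent, so the $\xi_x$ are independent given $\cT_n$.

\begin{lemma}\label{trap}
If $b_n\ge n^{1/8}$ and $\P(\iota>b_nn^{-1/50})=o(n^{-1/4})$, then
\[
\max_{x\ne y}|\df(x,y)-d_R(x,y)-\xi_x-\xi_y|=o_p(b_n).
\]
\end{lemma}

\begin{proof}
The first and last edges of a path give $\df(x,y)\ge d_R(x,y)+\xi_x+\xi_y-2R$.

For the upper bound we first count separating clusters. Apply Lemma~\ref{count} with $2R\le m<4R$, $n\le r<2n$ and $\beta=1/n$. Let $A_j$ be the event that some connected set of at most $R$ triangles between lines $jm$ and $(j+4)m$ meets all left-most geodesics from line $jm$. Lemma~\ref{wall}, applied to the two halves of that line, verifies the hypothesis. So with high probability, for all pairs $(o,o')$ and $b=d(o,o')-1$, at most $n^{1/100}$ indices are spoiled.

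A cluster that separates $o$ from $o'$ has a heavy edge on the geodesic that extends the axis to $o'$. If this edge lies between lines $(j+1)m$ and $(j+2)m$, then $j$ is spoiled. Thus there are at most $CRn^{1/100}$ such clusters. By Lemma~\ref{detour}, every $d_R$-geodesic has at most $CR^2n^{1/100}$ truncated edges.

Put $t=b_nn^{-1/50}$, and now call an edge heavy if its weight exceeds $t$. The dual is cubic, so with high probability no cluster has four heavy edges. Every cut of $\cT_n$ has at least three edges. The edges of a cut of size three pairwise share a triangle, so they are the edges at a vertex of degree three. By Lemma~\ref{detour}, each heavy edge can therefore be bypassed at cost $12t$, unless it is incident to a vertex $v$ with $\xi_v>t$. The triangle around such a $v$ is light. We use it to avoid $v$ in the interior of a path, and to leave $v$ by its cheapest edge if $v$ is an end. Hence $\df(x,y)\le d_R(x,y)+\xi_x+\xi_y+CR^2n^{1/100}t$.
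\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Deleting $k$ vertices of degree three is inverse to inserting a vertex into each of $k$ distinct faces. By \eqref{enum}, the number $N$ of such vertices has $k$th factorial moment $(1+o(1))(2n/\rho)^k$. So $N/n\to27/128$ in every $L^k$.

It follows that $\cT_n$ with $k$ uniform vertices of degree three is close in total variation to $\cT_{n-k}$ with vertices inserted into $k$ uniform faces. A simple planar graph has an orientation with outdegrees at most three. Hence a uniform face can be coupled with a uniform vertex so that they are incident with high probability. So uniform vertices of degree three converge, jointly with the $o_i$, to further independent $\mu$-samples. In other words, their uniform measure also converges to $\mu$.

Let $x_1,x_2,\dots$ be the vertices of degree three in decreasing order of $\xi$, with ties broken at random. Given $\cT_n$, this order is uniform and independent of the ordered values. Since $\P(\xi_x>t\mid\cT_n)=\P(\iota>t)^3$ for these vertices, we have jointly in $i$
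\[
n^{-1/8}\xi_{x_i}\cd\kappa^{3/8}\Gamma_i^{-1/8}\ \text{ in case (b)},\qquad b_n^{-1}\xi_{x_i}\cd\Gamma_i^{-1/(3\nu)}\ \text{ in case (c)}.
\]

(a) If $\P(\iota>t)=O(t^{-8/3})$, then Lemma~\ref{trap} applies with $b_n=n^{1/8}$, and $n^{-1/8}\xi_{x_1}$ is tight. So $n^{-1/8}\Delta_n$ is tight by Proposition~\ref{modulus}. Otherwise there are $t_k,n_k\to\infty$ with $n_k=o(t_k^8)$ and $n_k\P(\iota>t_k)^3\to\infty$. Then $\Delta_{n_k}\ge\xi_{x_1}-c\ge t_k-c$ with high probability, and tightness fails.

(c) Here $\nu\le8/3$ and $n^{1/8}=o(b_n)$. Potter's bounds give $\P(\iota>b_nn^{-1/50})\le Cn^{-1/3+3/50}=o(n^{-1/4})$. By Lemma~\ref{trap} and Proposition~\ref{modulus}, $\Delta_n=\xi_{x_1}+\xi_{x_2}+o_p(b_n)$.

(b) Put $\bar\xi=n^{-1/8}\xi$. By Lemma~\ref{trap},
\begin{equation}\label{last}
n^{-1/8}\Delta_n=\max_{x\ne y}|\bar D(x,y)+\bar\xi_x+\bar\xi_y|+o_p(1).
\end{equation}
If $\kappa=0$, Proposition~\ref{limit} completes the proof. Let $\kappa>0$, and let $\epsilon_n\to0$ slowly. Put $I_x=\mathbf 1\{\bar\xi_x>\epsilon_n\}$, and let $(I'_x)$ be an independent copy given $\cT_n$. At each $x$ with $I_x+I'_x>0$, redraw the three weights conditionally on the indicator being $I_x'$. The new weights have the original law and, given $\cT_n$, are independent of $(I_x\xi_x)$. They change $D$ by $O_p(R\epsilon_n^{-8})=o_p(n^{1/8})$.

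So in \eqref{last} we may take $\bar D$ conditionally independent of the $x_i$ and their values. We may then couple the $o_i$ with the $x_i$ so that $\bar d(o_i,x_i)\to0$. In Proposition~\ref{limit} we can thus assume in addition that $x_i\to u_i$ and $\bar\xi_{x_i}\to\kappa^{3/8}\Gamma_i^{-1/8}$, with $(\Gamma_i)$ independent of the rest.

By part (i) of that proposition, the lower limit of the maximum in \eqref{last} is at least the supremum in (b). Conversely, take a maximising pair. Along a subsequence, each of its two vertices either equals $x_i$ for a fixed $i$ or has $\bar\xi\to0$. Since $\Gamma_j\to\infty$, parts (i), (ii) and (iii) bound the upper limit by the same supremum in the three possible cases.
\end{proof}

\end{document}
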